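\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Contractive projections in real sequence spaces]
{Contractive projections in one-2-convex and one-2-concave real sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every 1-complemented subspace of a real one-$p$-convex, $p>2$, or
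one-$q$-concave, $q<2$, sequence space has a 1-unconditional basis, and is
spanned by disjoint vectors if the space is strictly monotone. Neither
smoothness nor finite codimension is assumed. For $p=2$ and for $q=2$ we prove
that 1-complemented subspaces of finite dimension or finite codimension are
1-unconditional sums of Hilbert spaces. An example shows that the exponent 2
is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this paper a sequence space is a real Banach space with a finite or infinite
1-unconditional basis. We prove two theorems on ranges of contractive
projections in such spaces and we give one example.

Our starting point is a theorem of Randrianantoanina \cite[Theorem~1]{R94}. It
concerns a strictly monotone sequence space which is either one-$p$-convex,
$2<p<\infty$, or one-$q$-concave, $1<q<2$, and smooth at the basic vectors. It
says that a 1-complemented subspace of finite codimension $n$ misses at most
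$2n$ basic vectors.

In Section~\ref{psec} we describe the 1-complemented subspaces of arbitrary
codimension (Theorem~\ref{pthm}). If the space is one-$p$-convex, $p>2$, or
one-$q$-concave, $q<2$, then each of them has a 1-unconditional basis. If the
space is also strictly monotone then each of them is spanned by disjoint
vectors, and the bound $2n$ follows by counting.

The description by disjoint vectors is classical for $\ell_p$ (cf.~\cite{BP}
and the survey \cite{R01}). Subspaces of finite codimension in Lorentz, Orlicz
and Musielak-Orlicz spaces were studied in \cite{R98,JKL}. For arbitrary
codimension the description was obtained by Randrianantoanina \cite{R04} in
sufficiently smooth Orlicz spaces, and by Lemmens and van Gaans \cite{LG} for a
class of smooth finite-dimensional norms. The closest general result known to
us is due to Lemmens, Randrianantoanina and van Gaans \cite[Theorem~3.4]{LRG}.
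It requires a twice differentiable norm whose second derivative detects
disjointness. Theorem~\ref{pthm} requires no differentiability. It covers, for
instance, all Lorentz spaces $d(w,p)$ with $p>2$, and all separable Orlicz
spaces $\ell_M$ with the Luxemburg norm for which $M(t^{1/p})$ is convex for
some $p>2$ or $M(t^{1/q})$ is concave for some $q<2$. (The spaces
$\ell_p(\ell_r)$ with $p$ and $r$ on opposite sides of 2, which are also
treated in \cite{LRG}, lie outside our setting.)

Section~\ref{twosec}, the main part of the paper, deals with the exponent 2.
Hilbert spaces are now included, so disjointness is lost and one should compare
with the complex theory. Kalton and Wood \cite{KW} proved that a 1-complemented
subspace of a complex space with a 1-unconditional basis has such a basis (see
\cite{R97} for the position of the subspace). Benyamini, Flinn and Lewis
\cite{BFL} showed that this fails for real spaces. We prove
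(Theorem~\ref{twothm}) that it is true in every real one-2-convex or
one-2-concave sequence space for subspaces of finite codimension, for subspaces
of finite dimension, and for subspaces with a monotone basis. In particular it
is true without any restriction when the space is finite-dimensional. We have
not been able to decide the case of an arbitrary subspace of infinite dimension
and infinite codimension at this endpoint.

The proof shows that the essential part of the projection is orthogonal for
some weighted inner product and stays contractive after complexification. It
uses the Euler-Jacobi vanishing theorem in the way introduced by Mart\'inez and
Ortega-Moreno \cite{MO} for the polarization problem (see also \cite{GOP}).

In Section~\ref{exsec} we show that the range of exponents cannot be enlarged.
Whenever $p<2<q$, there is a 3-dimensional space, both one-$p$-convex and
one-$q$-concave, with a 1-complemented hyperplane which has no 1-unconditional
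basis.

\section{Norm-one complemented subspaces in one-$p$-convex sequence spaces}
\label{psec}

Let $X$ be a sequence space with basis $\{e_i\}_{i\in I}$. We regard elements
of $X$ and of $X^*$ as sequences. Products, powers and inequalities are meant
coordinatewise, $\pr{w}{u}=\sum_i w_iu_i$, and $\chi_S$ is multiplication by
the indicator of $S\subset I$. The space $X$ is {\bf one-$p$-convex} if
$$\Big\|\Big(\sum_{k=1}^n|x^k|^p\Big)^{1/p}\Big\|\le
\Big(\sum_{k=1}^n\|x^k\|^p\Big)^{1/p}$$
for all finite families $x^1,\dots,x^n$ in $X$, and {\bf one-$p$-concave} if
the reverse inequality always holds. The first property passes to smaller
exponents, the second to larger ones, and the dual of a one-$q$-concave space
is one-$p$-convex for $1/p+1/q=1$ \cite[Propositions 1.d.4 and 1.d.5]{LT2}. The
space is {\bf strictly monotone} if $0\le x\le y$ and $x\ne y$ imply
$\|x\|<\|y\|$. Clearly one-$q$-concave spaces, $q<\infty$, are strictly
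monotone.

Let $P$ be a contractive projection from $X$ onto $F$. Put
$$P_{ij}=(Pe_j)_i,\qquad c_j=P_{jj},\qquad I_+=\{j\in I: c_j\neq0\}.$$
Let $X_+$ be the closed span of $\{e_j\}_{j\in I_+}$. The {\bf core} of $P$ is
the operator $P_+=\chi_{I_+}P\chi_{I_+}$ on $X_+$. We denote its range by
$F_+$.

\begin{thm}\label{pthm}
Let $P$ be a contractive projection from a sequence space $X$ onto $F$. Suppose
that

$(a)$ \ $X$ is one-$p$-convex, $2<p<\infty$,

\noindent or

$(b)$ \ $X$ is one-$q$-concave, $1\le q<2$.

Then there are a partition $\{A_\al\}$ of $I_+$ and elements $v_\al\in X$,
$f_\al\in X^*$, both with support $A_\al$, such that $f_\al(v_\al)=1$ and
$$P_+x=\sum_\al f_\al(x)v_\al\qquad(x\in X_+).$$
The vectors $Pv_\al$ form a 1-unconditional basis of $F$. If $X$ is strictly
monotone, which is automatic in case $(b)$, then $F$ is the closed span of the
disjoint vectors $v_\al$.
\end{thm}

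\begin{rem}
Strict monotonicity is needed for the last assertion. The space $c_0$ is
one-$p$-convex for all $p$. Its hyperplane $\{x_1=\sum_{i\ge2}2^{-i}x_i\}$ is
1-complemented, by the projection which changes only the first coordinate, and
it contains no basic vector.
\end{rem}

The following notation will be used in this section and the next. If $X$ is
one-2-convex let $(Y,Q)=(X,P)$. If $X$ is one-2-concave let
$(Y,Q)=(X^*,P^*)$. In both cases $Y$ is one-2-convex and $Q$ is a contractive
projection on $Y$. It acts by the absolutely convergent sums
$(Qy)_i=\sum_jQ_{ij}y_j$, where $(Q_{ij})$ is the matrix of $P$ or its
transpose. Put $b_j=Qe_j$. For a sequence $u\ge0$ put
$$N(u)=\sup\{\|\chi_S\sqrt u\|_Y^2: S\subset I\text{ finite}\}.$$
Then $N(y^2)=\|y\|^2$ for $y\in Y$. The function $N$ is increasing and
positively homogeneous, and it is subadditive by one-2-convexity.

\begin{lem}\label{basic}
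Suppose that $X$ is one-2-convex or one-2-concave.

\noindent $(a)$ If $y\in Y$, $z=Qy$ and $s\ge0$, then
$$N\big(z^2+s(yz)_+\big)\ge(1+s)\|z\|^2.$$
In particular $\|z\|^2\le N((yz)_+)$.

\noindent $(b)$ $c_j>0$ for $j\in I_+$, and $b_j=0$ for $j\notin I_+$.

\noindent $(c)$ $P_+$ is a contractive projection, and $\chi_{I_+}$ maps $F$
isometrically onto $F_+$, with inverse $P$. If $X$ is strictly monotone then
$F=F_+$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{basic}]
$(a)$ The function $g(s)=N(z^2+s(yz)_+)$ is convex and $g(0)=\|z\|^2$. For
$t>0$,
$$(1+t)^2\|z\|^2=\|Q(z+ty)\|^2\le N\big((z+ty)^2\big)\le g(2t)+t^2\|y\|^2.$$
So the right derivative of $g$ at $0$ is at least $\|z\|^2$, which gives the
first inequality. The second follows from $g(1)\le\|z\|^2+N((yz)_+)$.

$(b)$ For $y=e_j$, part $(a)$ gives $\|b_j\|^2\le(c_j)_+\|e_j\|^2$. Thus
$c_j\le0$ forces $b_j=0$, and then $c_j=0$.

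$(c)$ By $(b)$, $Q=Q\chi_{I_+}$. So $P=P\chi_{I_+}$ or $P=\chi_{I_+}P$, and in
both cases $P\chi_{I_+}P=P$. Hence $P_+$ is a projection onto $\chi_{I_+}F$.
For $x\in F$ we have $x=P\chi_{I_+}x$, so $\|\chi_{I_+}x\|=\|x\|$. In a
strictly monotone space this means that $\chi_{I_+}x=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pthm}]
In both cases $Y$ is one-$p$-convex for some $2<p<\infty$. Let $i\ne j$ be
elements of $I_+$ with $Q_{ji}\ne0$. Put
$$y=c_ie_j-Q_{ij}e_i,\qquad z=Qy=c_ib_j-Q_{ij}b_i.$$
Then $z_i=0$, so $yz$ is supported in $\{j\}$. As $(b_i)_j\ne0$, there is
$\eta>0$ with $b_i^2\ge\eta(yz)_+$. We now combine Lemma~\ref{basic}$(a)$ with
the averaging over signs used in \cite[Lemma~2]{R94} (cf. also
\cite[Proposition~5.2]{Ray}). For $t>0$,
\begin{align*}
(1+\eta t^2)\|z\|^2\le N(z^2+t^2b_i^2)
&\le\tfrac12\big(\|Q(z+te_i)\|^2+\|Q(z-te_i)\|^2\big)\\
&\le\big(\|z\|^p+t^p\|e_i\|^p\big)^{2/p}.
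\end{align*}
If $z\ne0$ the last term is $\|z\|^2+O(t^p)$, which is impossible for small
$t$. So $z=0$, and the nonzero vectors $b_i,b_j$ are proportional. Conversely,
if they are proportional then $Q_{ji}\ne0$, because $(b_j)_j=c_j\ne0$.

Thus $Q_{ji}\ne0$ is an equivalence relation on $I_+$. Let $A_\al$ be its
classes. The matrix $(Q_{ij})_{i,j\in I_+}$ is block diagonal, and each block
has rank one and no zero entries. The same is true of its transpose, hence of
the matrix of $P_+$. Fix $j\in A_\al$, let $v_\al$ be the $j$-th column of
$P_+$, and let $f_\al$ be its $j$-th row divided by $c_j$. This gives the
formula for $P_+$. The disjoint vectors $v_\al$ form a 1-unconditional basis of
$F_+$, and Lemma~\ref{basic}$(c)$ gives the remaining assertions.
\end{proof}

In particular we obtain \cite[Theorem~1]{R94} without its smoothness
assumption.

\begin{cor}\label{count}
In the situation of Theorem~\ref{pthm}, if $X$ is strictly monotone and $F$ has
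codimension $n<\infty$, then at most $2n$ basic vectors lie outside $F$.
\end{cor}

\begin{proof}
Mark one index in each $A_\al$. The basic vectors with unmarked indices are
linearly independent modulo $F$, so there are at most $n$ of them. Hence at
most $n$ of the sets $A_\al$ have more than one element. If $A_\al=\{i\}$ then
$e_i\in F$.
\end{proof}

\section{Norm-one complemented subspaces in one-2-convex sequence spaces}
\label{twosec}

The complexification of a space of sequences carries the norm
$\|x+\ii y\|=\|(x^2+y^2)^{1/2}\|$.

\begin{thm}\label{twothm}
Let $X$ be a one-2-convex or one-2-concave sequence space and let $P$ be a
contractive projection from $X$ onto $F$. The following conditions are
equivalent.

$(a)$ \ $F$ has a 1-unconditional basis.

$(b)$ \ The identity of $F$ is the pointwise limit of a sequence of contractive
projections of finite rank on $F$.

$(c)$ \ The complexification of $P_+$ is contractive.

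$(d)$ \ There are a partition $\{A_\al\}$ of $I_+$ and numbers $d_i>0$ such
that $P_+$ commutes with every $\chi_{A_\al}$ and
$$d_iP_{ij}=d_jP_{ji}\qquad(i,j\in I_+);$$
each $H_\al=\chi_{A_\al}F_+$ is a Hilbert space, with $\|x\|^2=\sum_id_ix_i^2$
for $x\in H_\al$; and the norm of $x\in F_+$ depends only on the numbers
$\|\chi_{A_\al}x\|$.

Moreover, all these conditions hold if $F$ has finite dimension, or finite
codimension, or a monotone basis, or if the finitely supported elements of $F$
are dense in $F$.
\end{thm}

By Lemma~\ref{basic}$(c)$ and the counting in Corollary~\ref{count}, the
theorem has the following consequence.

\begin{cor}\label{twocor}
Let $X$ be a strictly monotone sequence space which is one-2-convex or
one-2-concave. Let $F$ be a 1-complemented subspace of finite codimension $n$
which contains no isometric copy of $\ell_2^2$. Then $F$ is spanned by disjoint
vectors, and at most $2n$ basic vectors lie outside $F$.
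\end{cor}

\begin{rem}
We do not know whether $(a)$--$(d)$ hold for every contractive projection on a
one-2-convex or one-2-concave sequence space. By Theorem~\ref{pthm} they do if
the exponent 2 can be replaced by some $p>2$, resp. $q<2$.
\end{rem}

The main step is the case of finite rank.

\begin{prop}\label{finite}
Let $X$ be a one-2-convex or one-2-concave sequence space. If $P$ is a
contractive projection of finite rank on $X$, then the complexification of
$P_+$ is contractive.
\end{prop}

We first derive the theorem from the proposition.

\begin{proof}[Proof of Theorem~\ref{twothm}]
Clearly $(a)$ implies $(b)$. If $(d)$ holds, the union of orthonormal bases of
the spaces $H_\al$ is a 1-unconditional basis of $F_+$. So $(d)$ implies $(a)$
by Lemma~\ref{basic}$(c)$.

$(b)\Rightarrow(c)$. Let $R_n$ be the projections in $(b)$. Then $P_n=R_nP$ are
contractive projections of finite rank on $X$, and $P_n\to P$ pointwise. Let
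$S\subset I_+$ be finite. For large $n$ the diagonal of $P_n$ has no zeros in
$S$. Then $\chi_SP_n\chi_S$ is a compression of the core of $P_n$, and its
complexification is contractive by Proposition~\ref{finite}. Let $n\to\infty$,
and then let $S$ increase to $I_+$.

$(c)\Rightarrow(d)$. Here we follow the method of hermitian operators of Kalton
and Wood \cite{KW} (cf. \cite{Ros} for real spaces). We give the details since
we need a conclusion about the real space. We may assume that $P=P_+$. In this
step $b_j=Pe_j$.

On the complexification of $F$ define $T_jx=x_jb_j$. For real $t$,
$$\|x+\ii tT_jx\|=\|P(x+\ii tx_je_j)\|\le(1+t^2)^{1/2}\|x\|.$$
So $\exp(\ii tT_j)=\lim_m(\Id+\ii tT_j/m)^m$ is a contraction for every real
$t$, and therefore an isometry. Taking limits of products of group commutators,
we see that $\exp(t[T_j,T_k])$ is an isometry as well. This operator is real,
and so is the reflection $\exp(\ii\pi T_j/c_j)=\Id-2T_j/c_j$. Thus both are
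isometries of $F$.

Let $S\subset I$ be finite and put $B_S=\spn\{b_j:j\in S\}$. The isometries
$\exp(\ii tT_j)$, $j\in S$, generate a bounded group of operators on the
complexification of $B_S$. This group preserves some inner product
$(\cdot,\cdot)$, and then the $T_j$, $j\in S$, are self-adjoint. Put
$d_j=(b_j,b_j)/c_j>0$. The equality $(T_jb_k,b_j)=(b_k,T_jb_j)$ gives
$(b_k,b_j)=d_jP_{jk}$. This number is real, so
\begin{equation}\label{symP}
d_jP_{jk}=d_kP_{kj}.
\end{equation}
In particular the relation $P_{jk}\ne0$ is symmetric and defines a graph on
$I$. Let $A_\al$ be its components. On a finite connected set, \eqref{symP}
determines $d$ up to a factor. Exhausting each component by such sets, we
obtain $d>0$ on $I$ satisfying \eqref{symP} for all $j,k$.

Put $(x,y)_d=\sum_ld_lx_ly_l$. By \eqref{symP}, $(x,b_j)_d=d_jx_j$ for
$x\in F$. Write $(a\wedge b)y=(y,b)_d\,a-(y,a)_d\,b$. Then on $B_S$ we have
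$$[T_j,T_k]=d_k^{-1}P_{jk}\;b_j\wedge b_k\qquad(j,k\in S).$$
Fix a component $A$ and a finite connected set $S\subset A$. Let $\Gamma$ be
the closed group of all orthogonal maps $g$ of $(B_S,(\cdot,\cdot)_d)$ such
that
$$\|x'+gy\|=\|x'+y\|\qquad\text{for }y\in B_S,\ x'\in F,\ \chi_Ax'=0.$$
Since $T_jx'=0$ for $j\in A$, the group $\Gamma$ contains a reflection, and its
Lie algebra $\mathfrak g$ contains $b_j\wedge b_k$ for all adjacent $j,k\in S$.

We claim that $\mathfrak g$ contains $a\wedge b$ for all $a,b\in B_S$. We add
the elements of $S$ one at a time. Suppose that the claim holds for
$a,b\in B_{S'}$, and let $k\in S$ be adjacent to some $j\in S'$. Let $f$ be the
component of $b_k$ orthogonal to $B_{S'}$. Then $b_j\wedge f\in\mathfrak g$.
For $a\in B_{S'}$ orthogonal to $b_j$ we have
$[a\wedge b_j,b_j\wedge f]=(b_j,b_j)_d\;a\wedge f$. This gives the claim for
$B_{S'\cup\{k\}}$. Hence $\Gamma$ is the full orthogonal group.

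So for $y\in\spn\{b_j:j\in A\}$ the norm $\|x'+y\|$ depends on $y$ only through
$(y,y)_d$. Taking $x'=0$ and multiplying $d$ by a constant on $A$, we get
$\|y\|^2=(y,y)_d$. Both facts pass to the closure of this span, which is
$\chi_AF$. Now $(d)$ follows by changing one component at a time and passing to
the limit.

It remains to prove the last assertion. Condition $(b)$ is obvious if $F$ is
finite-dimensional or has a monotone basis. A dense subspace of $X$ meets every
closed subspace of finite codimension in a dense set. So it is enough to
consider the case where finitely supported elements are dense in $F$. For
finite $S$ the operator $P\chi_S$ is a contraction of finite rank on $F$. The
Ces\`aro means of its powers converge to a contractive projection $R_S$ of
finite rank, which fixes all elements of $F$ supported in $S$. As $S$ increases
to $I$, the $R_S$ tend pointwise to the identity. Thus $(b)$ holds.
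\end{proof}

\begin{proof}[Proof of Proposition~\ref{finite}]
By Lemma~\ref{basic} we may assume that $P=P_+$, so that $c_j>0$ for all $j$.
We return to the notation $Y,Q,b_j,N$ of Section~\ref{psec}. The dual of the
complexification of $X$ is the complexification of $X^*$. So it suffices to
prove that
\begin{equation}\label{goal}
N\big((Qy)^2+(Q\tilde y)^2\big)\le N(y^2+\tilde y^2)\qquad(y,\tilde y\in Y).
\end{equation}

Let $E$ be the range of $Q$ and let $G\subset Y^*$ be the span of the rows of
$Q$. Both spaces are finite-dimensional, $E$ is spanned by the vectors $b_j$,
and
\begin{equation}\label{Ginv}
\pr{\xi}{Qy}=\pr{\xi}{y}\qquad(\xi\in G,\ y\in Y).
\end{equation}
Let $W$ be the set of sequences $w\ge0$ such that $\pr wu\le N(u)$ for all
$u\ge0$. It is enough to test finitely supported $u$, and $w_i\le N(e_i)$ for
$w\in W$. So $W$ is convex, and compact for coordinatewise convergence. For
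$x\in E$ and $u\ge0$ put
$$W_x=\{w\in W:\ \pr{w}{x^2}=\|x\|^2,\ wx\in G\},\qquad
N_x(u)=\sup_{w\in W_x}\pr wu.$$
Note that $W_0=W$. Finally, for $u\ge0$ define
$$Mu=\sum_j\frac{u_j}{c_j}\,b_j^2 .$$

We need five lemmas. For symmetric positive definite matrices the first one is
essentially contained in \cite{MO,GOP}.

\begin{lem}\label{EJ}
Let $L$ be a real $m\times m$ matrix such that $\max_iy_i(Ly)_i>0$ for every
$y\ne0$ in $\bbR^m$. Let $u_1,\dots,u_m>0$. Then there is a finitely supported
probability measure $\mu$ on $\{y\in\bbR^m:y_i(Ly)_i=u_i\text{ for all }i\}$
such that
$$\int y_iy_j\,d\mu=\delta_{ij}\,\frac{u_i}{L_{ii}}.$$
\end{lem}

\begin{lem}\label{weights}
$W_x\ne\emptyset$ for every $x\in E$. If $x^{(n)}\to x$ in $E$,
$w^{(n)}\in W_{x^{(n)}}$ and $w^{(n)}\to w$ coordinatewise, then $w\in W_x$.
\end{lem}

\begin{lem}\label{spread}
If $x\in E$ and $u\ge0$ is disjoint from $x$, then $N_x(Mu)\le N_x(u)$.
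\end{lem}

\begin{lem}\label{sym}
There is a strictly positive $d\in W$ such that $d_iQ_{ij}=d_jQ_{ji}$ for all
$i,j$.
\end{lem}

Fix such a $d$. Put $(x,y)_d=\pr{d}{xy}$ and $\|y\|_d^2=(y,y)_d$; these are
finite on $Y$. We have $(y,b_j)_d=d_j(Qy)_j$. So $Q$ is the orthogonal
projection onto $E$ for this inner product. The $j$-th row of $Q$ is
$db_j/d_j$, so $G=dE$. The symmetric relation $Q_{ij}\ne0$ defines a graph on
$I$. For each component $A$ of this graph, $Q$ commutes with $\chi_A$ and
$E_A=\chi_AE$ is nonzero. Hence there are finitely many components.

\begin{lem}\label{rot}
Let $A$ be a component and let $x'\in E$ vanish on $A$. Then for $y\in E_A$ the
norm $\|x'+y\|$ depends on $y$ only through $\|y\|_d$.
\end{lem}

Let us deduce \eqref{goal}. By Lemma~\ref{rot} there is a function $\Phi$ with
$\|x\|^2=\Phi\big((\|\chi_Ax\|_d)_A\big)$ for $x\in E$. Let $z=Qy$,
$\tilde z=Q\tilde y$, and define $r=(r_A)$, $r_A\ge0$, by
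$$r_A^2=\|\chi_Az\|_d^2+\|\chi_A\tilde z\|_d^2 .$$

Choose a random $x\in E$ as follows. If $r_A=0$ let $\chi_Ax=0$. Otherwise let
$\chi_Ax$ be $r_A\chi_Az/\|\chi_Az\|_d$ with probability
$\|\chi_Az\|_d^2/r_A^2$, and $r_A\chi_A\tilde z/\|\chi_A\tilde z\|_d$ with the
remaining probability. The mean of $x^2$ is $z^2+\tilde z^2$, and always
$N(x^2)=\Phi(r)$. By convexity,
$$N(z^2+\tilde z^2)\le\Phi(r).$$

Next, $E_A$ is not a countable union of proper subspaces. So we can fix
$x\in E$ such that $\|\chi_Ax\|_d=r_A$ for all $A$, and $x$ has no zeros in $A$
whenever $r_A>0$. Take $w\in W_x$ and let $r_A>0$. By Lemma~\ref{rot}, the
vector $\chi_Ax$ maximizes $\pr{w}{v^2}$ over $v\in E_A$ with $\|v\|_d=r_A$.
Since $\chi_Awx/d\in E_A$, the Lagrange multiplier rule gives
$\chi_Awx=\la_A\chi_Adx$. So $w=\la_Ad$ on $A$, and $\la_A\ge0$. Summing over
the components with $r_A>0$ and using the orthogonality of $Q$, we get
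\begin{align*}
N(y^2+\tilde y^2)
&\ge\sum_A\la_A\big(\|\chi_Ay\|_d^2+\|\chi_A\tilde y\|_d^2\big)\\
&\ge\sum_A\la_Ar_A^2=\pr{w}{x^2}=\Phi(r).
\end{align*}
This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{EJ}]
We use the Euler-Jacobi theorem \cite[Chapter~5]{GH}. It says that if
polynomials $h_1,\dots,h_m$ on $\bbC^m$, of degrees $n_1,\dots,n_m$, have
exactly $n_1\cdots n_m$ common zeros, and their Jacobian $J$ vanishes at none
of them, then
$$\sum_{h(y)=0}\frac{g(y)}{J(y)}=0$$
for every polynomial $g$ of degree less than $\sum_i(n_i-1)$.

A matrix satisfying the hypothesis of the lemma is invertible. The hypothesis
is inherited by principal submatrices, by $L_t=(1-t)\Id+tL$ for $0\le t\le1$,
and by $L+D$ for diagonal $D\ge0$. By continuity in $t$, all matrices
satisfying it have positive determinant.

Let $h_i(y)=y_i(Ly)_i-u_i$. At a real zero of $h$ all $y_i$ are nonzero, and
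\begin{equation}\label{jac}
J(y)=\Big(\prod_iy_i\Big)\det\big(L+\diag(u_i/y_i^2)\big)\ne0 .
\end{equation}
The same holds with $L_t$ in place of $L$. By compactness there is $\gamma>0$
with $\max_iy_i(L_ty)_i\ge\gamma\sum_iy_i^2$ for all $y$ and $t$. So the real
zeros are bounded uniformly in $t$. By the implicit function theorem their
number does not depend on $t$, and for $t=0$ it is $2^m$. The forms $y_i(Ly)_i$
have no common zero in $\bbC^m\setminus\{0\}$, because the principal
submatrices of $L$ are invertible. By B\'ezout's theorem the $2^m$ real zeros
are therefore all the complex zeros of $h$.

Give each zero $y$ a mass proportional to $J(y)^{-1}\prod_k(Ly)_k$. This is
positive by \eqref{jac}, since $(Ly)_k=u_k/y_k$. Let $\mu$ be the resulting
probability measure. For $i\ne j$ we have at every zero
$$y_iy_j\prod_k(Ly)_k=u_iu_j\prod_{k\ne i,j}(Ly)_k .$$
The right side has degree $m-2$, so $\int y_iy_j\,d\mu=0$. Consequently
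$u_i=\int y_i(Ly)_i\,d\mu=L_{ii}\int y_i^2\,d\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{weights}]
Let $x\ne0$. Take $\varphi\in Y^*$ with $\|\varphi\|=\|x\|$ and
$\varphi(x)=\|x\|^2$. The functional $\xi=\varphi\circ Q$ has the same two
properties. On the finite-dimensional space $E$, $\varphi$ is a finite
combination of coordinate functionals. Hence $\xi\in G$. Since
$\sum_i|\xi_ix_i|\le\|x\|^2=\pr\xi x$, we have $\xi x\ge0$. For finitely
supported $u\ge0$ and $t\ge0$,
$$\sum_i|\xi_i|(x_i^2+tu_i)^{1/2}\le\|x\|\big(\|x\|^2+tN(u)\big)^{1/2},$$
with equality at $t=0$. Comparing right derivatives at $0$, we find that
$\xi_i=0$ whenever $x_i=0$, and that $\sum_{x_i\ne0}u_i\xi_i/x_i\le N(u)$. So
the sequence equal to $\xi/x$ on $\supp x$ and to $0$ elsewhere belongs to
$W_x$.

For the second assertion, the sequences $w^{(n)}x^{(n)}\in G$ converge
coordinatewise to $wx$. As $G$ is finite-dimensional, $wx\in G$ and the
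convergence holds in the norm of $Y^*$. Hence
$\pr{wx}{x}=\lim\|x^{(n)}\|^2=\|x\|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{spread}]
Fix $w\in W_x$. We first show that if $y$ is finitely supported and disjoint
from $x$, and $z=Qy$, then
\begin{equation}\label{wall}
\pr{w}{z^2}\le N_x\big((yz)_+\big).
\end{equation}
Let $\psi(t)=\|x+tz\|^2$ and choose $w^{(t)}\in W_{x+tz}$ for every $t$. By
\eqref{Ginv} and since $xy=0$,
$$\pr{wx}{z}=\pr{wx}{y}=0,\qquad
\pr{w^{(t)}(x+tz)}{z}=t\pr{w^{(t)}}{yz}.$$
We have $\psi(s)\ge\pr{w^{(t)}}{(x+sz)^2}$ for all $s$, with equality at $s=t$.
Hence $\psi'(t)=2t\pr{w^{(t)}}{yz}$ wherever the convex function $\psi$ is
differentiable. Also $\psi(t)\ge\pr{w}{(x+tz)^2}=\psi(0)+t^2\pr{w}{z^2}$. Thus
$$\int_0^t2s\,\pr{w^{(s)}}{yz}\,ds\ge t^2\pr{w}{z^2}\qquad(t>0).$$
So there are $s_n\downarrow0$ with $\pr{w^{(s_n)}}{yz}\ge\pr{w}{z^2}$. A
subsequence of $w^{(s_n)}$ converges coordinatewise to some $w'$, and
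$w'\in W_x$ by Lemma~\ref{weights}. As $yz$ is finitely supported,
$\pr{w'}{yz}\ge\pr{w}{z^2}$. This proves \eqref{wall}.

By monotone convergence it is enough to prove that $\pr{w}{Mu}\le N_x(u)$ when
$S=\supp u$ is finite. Let $\e>0$ and $L=(Q_{ij})_{i,j\in S}+\e\Id$. Suppose
that $y\in\bbR^S$ and $y_i(Ly)_i\le0$ for all $i\in S$. Then
$y\,Qy\le-\e y^2\le0$. By Lemma~\ref{basic}$(a)$, $Qy=0$, and hence $y=0$. So
Lemma~\ref{EJ} applies to $L$ and $u$. Every $y$ in the support of $\mu$
satisfies $y\,Qy\le u$, so $\pr{w}{(Qy)^2}\le N_x(u)$ by \eqref{wall}.
Integrating with respect to $\mu$, we get
$$\sum_{j\in S}\frac{u_j}{c_j+\e}\,\pr{w}{b_j^2}\le N_x(u).$$
Now let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sym}]
The operator $Q$ is a finite sum of operators $\xi\otimes x$ with $\xi\in G$
and $x\in E$. So $\tau=\sum_jc_j$ is finite. Since $Q^2=Q$,
\begin{equation}\label{idem}
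\sum_iQ_{ij}Q_{ji}=c_j .
\end{equation}
For $w\in W$ put $(M^*w)_j=c_j^{-1}\sum_iw_iQ_{ij}^2$. Lemma~\ref{spread} with
$x=0$ gives $\pr{M^*w}{u}=\pr{w}{Mu}\le N(u)$. So $M^*$ maps $W$ into $W$.

Each sequence $N(e_i)e_i$ is in $W$, so $W$ has a strictly positive element
$w$. For $0<\rho<1$ let
$$v=(1-\rho)\sum_{k\ge0}\rho^k(M^*)^kw .$$
Then $v\in W$, $v$ is strictly positive, and $v=(1-\rho)w+\rho M^*v$. Multiply
the $j$-th coordinate of this equation by $c_j/v_j$ and sum over $j$:
$$\tau=(1-\rho)\sum_j\frac{c_jw_j}{v_j}+\rho\sum_{i,j}\frac{v_i}{v_j}Q_{ij}^2.$$
In particular the double sum is finite. By the inequality between the
arithmetic and geometric means, $\sum_{i,j}Q_{ij}Q_{ji}$ converges absolutely.
Its sum is $\tau$ by \eqref{idem}. Subtracting $\rho\tau$, we obtain
$$(1-\rho)\tau=(1-\rho)\sum_j\frac{c_jw_j}{v_j}
+\frac\rho2\sum_{i,j}\frac{(v_iQ_{ij}-v_jQ_{ji})^2}{v_iv_j}.$$
All terms on the right are nonnegative. Therefore
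$$v_j\ge\frac{c_jw_j}{\tau},\qquad
(v_iQ_{ij}-v_jQ_{ji})^2\le\frac{2\tau(1-\rho)}{\rho}N(e_i)N(e_j).$$
Any cluster point $d\in W$ of $v$ as $\rho\to1$ has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rot}]
For $r\ge0$ let
$$h(r)=\max\{\|x'+ry\|^2:\ y\in E_A,\ \|y\|_d=1\}.$$
We must show that $\|x'+y\|^2\ge h(r)$ whenever $y\in E_A$ and $\|y\|_d=r$. The
function $h$ is convex and continuous. So we may assume that $r>0$ and that $h$
is differentiable at $r$. Put $\la=h'(r)/(2r)$. Choose $v\in E_A$ with
$\|v\|_d=r$ such that $x=x'+v$ satisfies $\|x\|^2=h(r)$. Let $V=\supp v$ and
$Z=A\setminus V$.

Let $w\in W_x$. The function
$$y\longmapsto h(\|y\|_d)-\pr{w}{x'^2}-\pr{w}{y^2}$$
is nonnegative on $E_A$ and vanishes at $v$. So its derivative at $v$ is zero,
that is, $(wv/d-\la v,y)_d=0$ for all $y\in E_A$. Since $wx\in G=dE$, we have
$wv/d\in E_A$, and hence $wv=\la dv$. Thus $\la\ge0$, and for every $w\in W_x$
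\begin{equation}\label{onV}
w=\la d\ \text{ on }V,\qquad\pr{w}{x'^2}=h(r)-\la r^2 .
\end{equation}

Now fix $y\in E_A$ with $\|y\|_d=r$. Define $u^{(0)}=y^2$ and
$u^{(k+1)}=M\chi_Zu^{(k)}$. These sequences are supported in $A$. By
\eqref{onV} and Lemma~\ref{spread},
\begin{equation}\label{step}
\begin{split}
N_x(u^{(k)})&=\la\pr{d}{\chi_Vu^{(k)}}+N_x(\chi_Zu^{(k)})\\
&\ge\la\pr{d}{\chi_Vu^{(k)}}+N_x(u^{(k+1)}).
\end{split}
\end{equation}
Consider the numbers
$$\pi(j,i)=\frac{d_iQ_{ij}^2}{d_jc_j}=\frac{Q_{ij}Q_{ji}}{c_j}
\qquad(i,j\in A).$$
By \eqref{idem} they are the transition probabilities of a Markov chain on $A$.
The chain is irreducible and has the finite invariant measure $(c_j)_{j\in A}$,
so it is recurrent. Start it from the distribution $dy^2/r^2$. Since
$$d_iu^{(k+1)}_i=\sum_{j\in Z}d_ju^{(k)}_j\,\pi(j,i),$$
the probability that it first visits $V$ at time $k$ is
$\pr{d}{\chi_Vu^{(k)}}/r^2$. The set $V$ is nonempty, so these probabilities
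add up to $1$. Iterating \eqref{step}, we get $N_x(y^2)\ge\la r^2$. By
\eqref{onV},
$$\|x'+y\|^2\ge N_x(x'^2+y^2)=h(r)-\la r^2+N_x(y^2)\ge h(r),$$
as required.
\end{proof}

\section{Optimality of the exponent 2}\label{exsec}

The first real 1-complemented subspace without a 1-unconditional basis that we
know of is the one in \cite{BFL}. The following example shows that this can
happen with exponents of convexity and concavity arbitrarily close to 2.

\begin{prop}\label{example}
Let $1\le p<2<q<\infty$. There is a smooth, strictly monotone, 3-dimensional
sequence space which is one-$p$-convex and one-$q$-concave, and which has a
1-complemented hyperplane $F$ whose only isometries are $\pm\Id$. In particular
$F$ has no 1-unconditional basis.
\end{prop}

\begin{proof}
Let $F=\{x\in\bbR^3:x_1+x_2+x_3=0\}$. Choose Euclidean unit vectors $a,b\in F$
which have no zero coordinates and are neither parallel nor orthogonal.
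Changing signs of coordinates in $a$ and $b$ gives sixteen distinct points of
the Euclidean sphere. Only $\pm a$ and $\pm b$ lie in $F$. Take disjoint closed
caps of the same small radius centered at the sixteen points. We choose them so
that they miss the coordinate planes, and so that they miss $F$ unless the
center is in $F$.

Let $f\ge0$ be a smooth function on the sphere which is invariant under changes
of signs and vanishes outside the caps. In each cap let $f$ be a strictly
decreasing function of the distance to the center, with $f(a)=1$ and $f(b)=2$.
Put
$$\|x\|=\|x\|_2\big(1+\e f(x/\|x\|_2)\big).$$
Consider the functions $\|x\|$ on $\bbR^3\setminus\{0\}$, and $\|u^{1/p}\|^p$
and $-\|u^{1/q}\|^q$ on the open positive octant. They are homogeneous of
degree one. For $\e=0$ their Hessians are positive definite on the orthogonal
complement of the radial direction. The perturbation is supported in a compact
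set of directions away from the coordinate planes, so the same is true for
small $\e>0$. Hence $\|\cdot\|$ is a smooth, strictly convex, 1-unconditional
norm which is one-$p$-convex and one-$q$-concave. In particular it is strictly
monotone.

At a point $x\in F\setminus\{0\}$ the gradient of the norm is a linear
combination of $x$, $a$ and $b$, so it lies in $F$. Thus the convex function
$t\mapsto\|x+t(1,1,1)\|$ has its minimum at $0$. This means that the orthogonal
projection onto $F$ is contractive.

Let $T$ be an isometry of $F$. For $\e\le1/2$ both $T$ and $T^{-1}$ have
Euclidean norm at most $2$. If the caps are small enough, there is therefore a
nonempty open set of $x\in F$ such that the directions of both $x$ and $Tx$
avoid the caps. On this set $\|Tx\|_2=\|x\|_2$, so $T$ is orthogonal. Then $T$
preserves $f$ on the unit circle of $F$, and hence $Ta=\pm a$ and $Tb=\pm b$.
As $a$ and $b$ are neither parallel nor orthogonal, $T=\pm\Id$. A
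1-unconditional basis of $F$ would give a reflection which is an isometry, so
there is no such basis.
\end{proof}

\end{document}
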